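\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{The least discrepancy of normal numbers in a random base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_1,q_2,\ldots$ be independent and identically distributed integers, at least $2$, bounded and not constant. We show that, almost surely, no real number $x$ makes $(q_1\cdots q_nx \bmod 1)$ a low-discrepancy sequence: for every $x$ and every $\alpha<8/7$, the discrepancy of its first $N$ terms exceeds $(\log N)^\alpha/N$ infinitely often. So in almost every Cantor base no normal number attains the order of Schmidt's lower bound. We also solve Korobov's problem for almost every perturbation $b^n+r_n$, with $1\le r_n\le\lceil b^n/n\rceil$, of the powers of an integer $b\ge2$. There the least possible order of discrepancy is exactly $(\log N)^{3/2}/N$.
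\end{abstract}

\noindent
{\bf Keywords}: normal numbers; discrepancy; Cantor series; lacunary sequences; entropy.
\medskip

\noindent
{\bf MSC Classification}: 11K16; 11K38; 94A17.
\medskip

\section{Introduction and statement of results}

In 1955 Korobov \cite{Ko} asked how quickly a number can become normal. For a sequence $a=(a_n)$ of positive integers and a real number $x$, put
\[
D_N(a,x)=\sup_{0\le\gamma\le1}\Big|\frac1N\#\{n\le N:\{a_nx\}<\gamma\}-\gamma\Big|.
\]
A number $x$ is normal in base $b$ exactly when this tends to zero for $a_n=b^n$, and the problem is to find the fastest possible decay. Almost every $x$ gives the order $\sqrt{\log\log N/N}$ \cite{Ph}. Levin \cite{Le} constructed a number with $ND_N=O((\log N)^2)$, and Hofer and Larcher \cite{HL} showed that his binary example does no better. In the other direction, Schmidt \cite{Sch} proved that $\limsup ND_N/\log N>0$ for any sequence in the unit interval. Sequences with $ND_N=O(\log N)$ are called low-discrepancy sequences. It is open whether $(\{b^nx\})$ can be one of them.

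A related question appears in the work of Becher, Jackson, Kwietniak and Mance \cite{BJKM}, who measure discrepancy on blocks of digits. They conjecture that Poisson generic numbers, a subclass of the normal numbers, cannot have very low discrepancy. Both questions ask for a lower bound with no exceptional numbers, so a metric theorem in $x$ cannot settle them. Here we prove lower bounds that hold for all real numbers at once, in bases chosen at random.

\begin{defn}[Cantor base]
A Cantor base is a sequence $Q=(q_n)$ of integers $q_n\ge2$. We write $D_N(Q,x)$ for $D_N(a,x)$ with $a_n=q_1\cdots q_n$. A number $x$ is distribution normal in base $Q$ if $D_N(Q,x)\to0$.
\end{defn}

For constant $Q$ this is Borel normality. See \cite{AJM} for the notions of normality attached to Cantor series and their descriptive complexity. Throughout the paper, $\pi$ is a probability measure on a finite set of integers $\ge2$ that gives positive mass to at least two of them. ``Almost every $Q$'' refers to the product measure $\pi^{\mathbb N}$. Our main result is the following.

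\begin{thm}\label{cantor}
Let $\alpha<8/7$. For almost every Cantor base $Q$ there is $N_0$ such that
\[
\max_{n\le N}\ nD_n(Q,x)>(\log N)^\alpha\qquad\text{for all }N\ge N_0\text{ and all real }x.
\]
\end{thm}

Hence in almost every Cantor base no number has $ND_N=O(\log N)$. The base may be close to constant: the theorem applies when $q_n=b$ with probability $1-\varepsilon$ and $q_n=b+1$ otherwise, for any $0<\varepsilon<1$. The result also has an effective version.

\begin{cor}\label{effective}
Suppose that $\pi$ takes rational values and let $\alpha<8/7$. The conclusion of Theorem~\ref{cantor} holds for every $Q$ that is Martin-L\"of random for $\pi^{\mathbb N}$. It also holds for some computable $Q$ with values in the support of $\pi$.
\end{cor}

For a second way of disturbing the powers of $b$ we find the exact order.

\begin{defn}[Perturbed powers]
Let $b\ge2$ and $1\le L_n\le b^n$ be integers. The perturbed powers of $b$ with ranges $L_n$ are the numbers $a_n=b^n+r_n$, where the $r_n$ are independent and $r_n$ is uniform on $\{1,\ldots,L_n\}$.
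\end{defn}

\begin{thm}\label{lower}
There is $c=c(b)>0$ with the following property. If $L_n\ge n$ for all large $n$, then almost surely every real $x$ satisfies
\[
\limsup_{N\to\infty}\frac{ND_N(a,x)}{(\log N)^{3/2}}\ge c.
\]
\end{thm}

\begin{thm}\label{upper}
If $L_n\ge b^n/n$ for all large $n$, then almost surely some real $x$ satisfies $ND_N(a,x)=O((\log N)^{3/2})$.
\end{thm}

For $L_n=\lceil b^n/n\rceil$ we have $a_n\sim b^n$, and the two theorems solve Korobov's problem for almost every such sequence. The answer $(\log N)^{3/2}/N$ lies strictly between the orders of Schmidt and Levin.

Our proofs need the randomness of the base. They do not settle Korobov's problem for a constant base, nor the conjecture of \cite{BJKM}. We also do not know the best exponent in Theorem~\ref{cantor}. Theorems~\ref{lower} and~\ref{upper} suggest that it is $3/2$.

The difficulty in Theorem~\ref{cantor} is that the base supplies a bounded amount of randomness per term, while $x$ is chosen afterwards and has as many digits with which to respond. We suppose that a good $x$ exists for many bases and study the entropy of the resulting random orbit. This entropy is bounded per term, so on most time scales neighbouring pieces of the orbit are nearly independent. A counting argument shows that the random base leaves a trace in the histograms of short pieces, however $x$ is chosen. An entropy power inequality shows that nearly independent traces cannot cancel. Thus the discrepancy gains a power of $\log N$ at a typical scale, where Schmidt's argument gains a constant.

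The scale-by-scale oscillation argument goes back to Schmidt \cite{Sch} and to Tijdeman and Wagner \cite{TW}. The exponent $3/2$ is that of Talagrand's small ball theorem for the Brownian sheet \cite{Ta}. The closest recent work is Wei's solution of Tusn\'ady's problem in the plane \cite{Wei}, extended to higher dimensions by Wengiel \cite{Wen} and Lei \cite{Lei}. Using an oscillation potential, Wei shows that every colouring of $N$ independent uniform points has discrepancy at least of order $(\log N)^{3/2}$, outside an event of exponentially small probability. Lemma~\ref{count}, behind Theorem~\ref{lower}, is the analogue of his theorem for geometric discrepancy. In Theorem~\ref{cantor} the points are far from independent. Entropy power inequalities for dependent variables were studied in \cite{Jo,MMR}, and the form we need follows from the Brascamp--Lieb inequality. Lemma~\ref{walk} uses the stack description of random walks of Diaconis and Fulton \cite{DF}. Lemma~\ref{place} is a variant of the Haar thinning of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR}.

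\section{Oscillation and entropy}

We write $H$ for entropy, $h$ for differential entropy and $\I$ for mutual information, all with natural logarithms; see \cite{CT} for their basic properties. Points of $[0,1)$ are read modulo $1$, and $\|\cdot\|$ is the distance to the nearest integer. From now on $N=2^m$ with $m$ large, and $\G=\{0,1/N,\ldots,(N-1)/N\}$.

Given at most $N$ points $y_n\in[0,1)$ and a set $T$ of indices, put
\[
\Delta_T(\gamma)=\#\{n\in T:y_n<\gamma\}-\gamma|T|,
\]
extended with period $1$. The points are \emph{$K$-balanced} if $|\Delta_T|\le K$ for every interval $T$ of indices. This holds with $K=2\max_n nD_n$. For $K$-balanced points, an arc of length $s$ contains at most $s|T|+2K$ of the points indexed by an interval $T$. It follows that
\begin{equation}\label{move}
\text{moving each point by at most $2/N$ leaves the points $(5K+8)$-balanced,}
\end{equation}
since only points within $2/N$ of $0$ or $\gamma$ can change $\Delta_T(\gamma)$.

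\begin{defn}[Cyclic process]
A cyclic process with bound $K$ is a family of random pairs $(\xi_n,y_n)$, $n\in\Z/N\Z$, on a finite probability space, with three properties. Its law is invariant under $n\mapsto n+1$. The variable $\xi_n$ determines $\lfloor Ny_n\rfloor$. For every cyclic interval $T$ we have $|\Delta_T|\le K$.
\end{defn}

Rotating the indices of a random $K$-balanced sequence by an independent uniform amount gives a cyclic process with bound $2K$. For a cyclic process write $\xi_T=(\xi_n)_{n\in T}$ and
\[
e_k=2^{-k}H(\xi_{(0,2^k]}),\qquad
\omega_k=\E\avg_{\gamma\in\G}\ \max_{T\subseteq(0,2^k]}|\Delta_T(\gamma)|,
\]
where $T$ runs over intervals. The sequence $e_k$ is nonincreasing. The sequence $\omega_k$ is nondecreasing and at most $K$.

\begin{lem}\label{osc}
Let $1\le u\le k<m$. Let $W$ be an interval of length $2^k$, let $V$ be the union of the two intervals of length $2^{k-u}$ adjacent to $W$, and put $g=\omega_{k+1}-\omega_{k-u}$.
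\begin{enumerate}
\item[(a)] There is a function $\Phi$ on $\G$, determined by $\xi_V$, with $\E\avg_\gamma|\Delta_W(\gamma)+\Phi(\gamma)|\le g$.
\item[(b)] Let $s\in\G$ with $0<s\le1/4$. Call $n\in W$ $s$-crowded if more than $8s|W|$ indices $n'\in W$ have $\|y_{n'}-y_n\|\le s$. The expected proportion of $s$-crowded indices is at most $2g/(s|W|)+16\cdot2^{-u}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V'$ and $V''$ be the left and right parts of $V$. Fix $\gamma$, and consider the path of values $\Delta_T(\gamma)$ as $T$ runs over the initial segments of $V'\cup W\cup V''$. Its values over $V'$ span a segment of $\R$, and so do its values over $V''$, both ends being included in each case. The midpoints of the two segments differ by $\Delta_W+\Phi$, where
\[
\Phi=\operatorname{mid}\{\Delta_T:T\text{ a final segment of }V'\}
+\operatorname{mid}\{\Delta_T:T\text{ an initial segment of }V''\}.
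\]
Here $\operatorname{mid}=(\max+\min)/2$, and $T$ may be empty. The range of the whole path has length at least the mean length of the two segments plus the distance between their midpoints. Averaging and using stationarity gives (a).

Let $f(\gamma)$ be the number of $n\in W$ with $y_n\in[\gamma,\gamma+4s)$. The increment $|\Phi(\gamma+4s)-\Phi(\gamma)|$ is at most $4s|V|$ plus the number of $n\in V$ with $y_n$ in this arc. So its average is at most $8s|V|$, and (a) gives
\[
\E\avg_\gamma\big|f(\gamma)-4s|W|\big|\le2g+16s2^{-u}|W|.
\]
If $n$ is $s$-crowded and $\gamma\in(y_n-3s,y_n-s]$, then the arc contains $y_n$ and $f(\gamma)>8s|W|$. Hence $2s$ times the number of $s$-crowded indices is at most
\[
\avg_\gamma f\,\mathbf 1_{f>8s|W|}\le2\avg_\gamma\big|f-4s|W|\big|.
\]
This proves (b).
\end{proof}

Let $Y$ be a random vector in $\R^d$ with finitely many values, and let $Z$ be an independent standard Gaussian vector. We measure the information that survives noise of size $\sigma$ by
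\[
F_\sigma(Y)=\frac1d\,\I(Y;Y+\sigma Z)=\frac1d\big(h(Y+\sigma Z)-h(\sigma Z)\big).
\]
We use the geometric Brascamp--Lieb inequality in its entropy form \cite{Ba,CC}. It says that if orthogonal projections $P_i$ of a Euclidean space and numbers $c_i>0$ satisfy $\sum c_iP_i=\mathrm{Id}$, then $h(X)\le\sum c_ih(P_iX)$ for every random vector $X$ with finite variance and finite differential entropy.

\begin{lem}\label{epi}
For $0<\rho\le1/2$ and any joint law of $Y'$ and $Y''$,
\[
F_{\sqrt2\sigma}(Y'+Y'')\ge\frac{F_\sigma(Y')+F_\sigma(Y'')}2-\rho-\frac{\I(Y';Y'')}{\rho d}.
\]
\end{lem}

\begin{proof}
Let $X'=Y'+\sigma Z'$ and $X''=Y''+\sigma Z''$, with independent noises. Put $s=\sqrt{(1-\rho)/2}$ and $t=\sqrt{(1+\rho)/2}$, and define $(X_1,X_2)$ by $X'=sX_1+tX_2$ and $X''=sX_1-tX_2$. Since $2st\le1$, we have $h(X',X'')\le h(X_1,X_2)$.

The unit vectors $(s,t)$, $(s,-t)$, $(1,0)$, with weights $\frac1{1+\rho}$, $\frac1{1+\rho}$, $\frac{2\rho}{1+\rho}$, decompose the identity of $\R^2$. Tensoring with $\R^d$, we get
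\[
h(X')+h(X'')-\I(X';X'')\le\frac{h(X')+h(X'')}{1+\rho}+\frac{2\rho}{1+\rho}h(X_1).
\]
As $X_1=(X'+X'')/\sqrt{2(1-\rho)}$, this says that
\[
h\Big(\frac{X'+X''}{\sqrt2}\Big)\ge\frac{h(X')+h(X'')}2-\frac{1+\rho}{2\rho}\,\I(X';X'')+\frac d2\log(1-\rho).
\]
Now use $\I(X';X'')\le\I(Y';Y'')$ and $\log(1-\rho)\ge-2\rho$, and subtract $h(\sigma Z)$.
\end{proof}

Let $d\le N$ be a power of $2$ and let $\tau\in\G$. The \emph{cells} are the $d$ arcs $\tau+[i/d,(i+1)/d)$. The \emph{histogram} $Y_T^\tau\in\Z^d$ lists, for each cell, the number of $n\in T$ with $y_n$ in it. It is determined by $\xi_T$. Let $\eta(\sigma)$ be the entropy of the integer nearest to a centred Gaussian variable of variance $\sigma^2$. Then $\eta(\sigma)\to0$ as $\sigma\to0$, and $\eta(1/\log m)\le1/m$ for large $m$.

Both lower bounds come from the next inequality. It says that if the oscillation grows slowly and the parts of $W$ are nearly independent, then their histograms carry little entropy.

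\begin{lem}\label{key}
Let $W,V,g$ be as in Lemma~\ref{osc}, and put $J=\I(\xi_W;\xi_V)$. Split $W$ into two sets, each of these into two, and so on for $r$ rounds, ending with $2^r$ sets $\Gamma$, possibly empty. For $0\le i<r$ let $J_i$ be the sum of $\I(\xi_{T'};\xi_{T''})$ over the $2^i$ splittings $T=T'\cup T''$ of round $i$. Suppose $J_i\le2^id/4$. Then for $\sigma>0$ and $0<p\le1/2$,
\[
\frac1{2^rd}\avg_{\tau\in\G}\sum_\Gamma H(Y^\tau_\Gamma)
\le\eta(\sigma)+2p+\frac Jd+2\sum_{i<r}\sqrt{\frac{J_i}{2^id}}+\frac{2g\,(2+\log(1/p))}{\sigma2^{r/2}}.
\]
\end{lem}

\begin{proof}
Fix $\tau$. An integer vector $Y$ is determined by $Y+\sigma Z$ and the rounded value of $\sigma Z$. So $H(Y^\tau_\Gamma)/d\le F_\sigma(Y^\tau_\Gamma)+\eta(\sigma)$. Apply Lemma~\ref{epi} to every splitting, with $\rho=\sqrt{J_i/(2^id)}$ in round $i$ (let $\rho\to0$ if $J_i=0$). With $s=\sigma2^{r/2}$ this gives
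\[
2^{-r}\sum_\Gamma F_\sigma(Y_\Gamma^\tau)\le F_s(Y_W^\tau)+2\sum_{i<r}\sqrt{\frac{J_i}{2^id}}.
\]
It remains to bound $F_s(Y^\tau_W)$. The count in a cell is $|W|/d$ plus an increment of $\Delta_W$. So Lemma~\ref{osc}(a) gives vectors $\Psi^\tau$, determined by $\xi_V$, with
\[
\avg_\tau\E\|Y^\tau_W-\Psi^\tau\|_1\le2gd.
\]
Let $\Lambda$ be the mixture of the standard Gaussian law, with weight $1-p$, and the law with density $e^{-|t|}/2$, with weight $p$. The relative entropy of $N(z,1)$ with respect to $\Lambda$ is at most $z^2/2+2p$. It is also at most $\log(1/p)+|z|+1$. Using the first bound for $|z|\le1$ and the second otherwise, it is at most $2p+(2+\log(1/p))|z|$.

Mutual information is at most the mean relative entropy of the conditional law of the output with respect to any fixed law. Apply this given $\xi_V$, to the output $(Y^\tau_W-\Psi^\tau)/s+Z$ and the law $\Lambda^{\otimes d}$. We obtain
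\[
dF_s(Y_W^\tau)\le J+\I(Y_W^\tau;Y_W^\tau+sZ\mid\xi_V)
\le J+2pd+\frac{2+\log(1/p)}s\,\E\|Y^\tau_W-\Psi^\tau\|_1 .
\]
Averaging over $\tau$ finishes the proof.
\end{proof}

\section{Cantor bases}

Let $M$ be the largest element of the support of $\pi$. In this section constants may depend on $\pi$ and $\alpha$. We consider cyclic processes with $\xi_n=(q_n,\lfloor Ny_n\rfloor)$, where $q_n$ is in the support of $\pi$ and $y_n\equiv q_ny_{n-1}\pmod1$ for all $n\in\Z/N\Z$.

Fix $d$ and $\tau$, and let $c_n$ be the cell of $y_n$. Let $S(i,q)$ be the set of cells that meet the image of cell $i$ under multiplication by $q$. Then $c_n\in S(c_{n-1},q_n)$, and all the cells of this set lie within distance $(M+1)/d$ of $y_n$. For a histogram $Y$ and a set $S$ of cells, write $Y(S)=\sum_{i\in S}Y(i)$. Let $\mathcal D_\Gamma$ be the relative entropy of the law of $(q_n)_{n\in\Gamma}$ with respect to $\pi^\Gamma$.

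The proof of Theorem~\ref{cantor} needs one more lemma. Each occupied cell contributes a fixed amount of entropy to the histogram, less a charge for the choices made by the digits of $x$.

\begin{lem}\label{walk}
There are $c_0,C_0>0$ such that, if $\Gamma$ is a union of $t$ disjoint intervals and $Y=Y^\tau_\Gamma$, then
\[
H(Y)\ge\E\sum_{n\in\Gamma}\Big(\frac{c_0}{Y(c_n)}-\log\frac{Y(S(c_{n-1},q_n))}{Y(c_n)}\Big)-\mathcal D_\Gamma-C_0(t+1)m.
\]
\end{lem}

\begin{proof}
Let $\Theta$ consist of $Y$ and, for each interval $(n,n']$, of its starting cell $c_n$ and its last cell $c_{n'}$. Then $H(\Theta)\le H(Y)+2tm$.

For a value $\theta$ of $\Theta$, let $P_\theta$ be the law of the following walk. It runs through the $t$ intervals in turn, beginning each at the prescribed starting cell. From cell $i$ it draws $q$ with law $\pi$ and moves to $i'\in S(i,q)$ with probability $Y(i')/Y(S(i,q))$, or uniformly if the denominator is zero. Let $E_\theta$ be the event that the walk has histogram $Y$ and the prescribed last cells. Let $U$ be the support of $Y$. We claim that
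\begin{equation}\label{stack}
\log P_\theta(E_\theta)\le-c_0|U|+O(t+1).
\end{equation}

Give each cell its own stack of independent moves, and let the walk use the top unused move at each departure. On $E_\theta$ the number $n_i$ of departures from cell $i$ is determined by $\theta$. It is positive for all but at most $t$ cells of $U$. Moreover, the destinations of the first $n_i$ moves of the stacks, taken over all $i$, have histogram $Y$.

If $S(i,q)$ meets $S(i,q')$ with $q\ne q'$, then $\|(q-q')y\|=O(1/d)$ on cell $i$. This happens for $O(1)$ cells $i$. Also, each cell belongs to $O(1)$ sets $S(i,q)$. So for some constant $c>0$ we can greedily choose a set $U'$ of at least $c(|U|-t)-O(1)$ cells with $n_i>0$, such that all the sets $S(i,q)$ with $i\in U'$ are pairwise disjoint. Condition on every move except the top moves of the stacks in $U'$. The required histogram then determines the value of $q$ in each of these top moves. Hence $P_\theta(E_\theta)\le(\max\pi)^{|U'|}$, which proves \eqref{stack}.

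The actual path $X=(q_n,c_n)_{n\in\Gamma}$ lies in $E_\Theta$. Comparing its conditional law with $P_\Theta(\,\cdot\mid E_\Theta)$ gives
\[
H(X\mid\Theta)\le\E\sum_{n\in\Gamma}\Big(-\log\pi(q_n)+\log\frac{Y(S(c_{n-1},q_n))}{Y(c_n)}\Big)+\E\log P_\Theta(E_\Theta).
\]
On the other hand,
\[
H(\Theta)+H(X\mid\Theta)\ge H((q_n)_{n\in\Gamma})=-\E\sum_{n\in\Gamma}\log\pi(q_n)-\mathcal D_\Gamma .
\]
Combine these with \eqref{stack} and the identity $|U|=\sum_{n\in\Gamma}1/Y(c_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor}]
We may assume $1\le\alpha<8/7$. Let $\cB_m$ be the set of $(q_1,\ldots,q_N)$ for which some $x$ has $\max_{n\le N}nD_n(Q,x)\le m^\alpha$. We prove that
\begin{equation}\label{rare}
\pi^N(\cB_m)\le e^{-N/m}\qquad\text{for all large }m.
\end{equation}
The theorem then follows from the Borel--Cantelli lemma, since $\lfloor\log_2n\rfloor\ge\log n$ for large $n$. Suppose that \eqref{rare} fails for some large $m$.

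\smallskip
\emph{The process.} For each element of $\cB_m$ fix a witness $x$, and replace it by the nearest multiple of $1/(a_N-1)$, where $a_n=q_1\cdots q_n$. This moves $y_n=\{a_nx\}$ by at most $1/N$ for $n\le N-m$. By \eqref{move} the $N$ points remain $O(m^\alpha)$-balanced. Now $a_Nx\equiv x$, so $y_n\equiv q_ny_{n-1}$ holds cyclically. Draw $(q_n)$ from $\pi^N$ conditioned on $\cB_m$, and rotate the indices at random. We get a cyclic process as above, with bound $K=O(m^\alpha)$.

Given $\xi_{n-1}$, the variable $\xi_n$ has at most $M^2$ values. So $e_k=O(1)$ when $2^k\ge m$. By convexity of relative entropy, $\mathcal D_{\Z/N\Z}\le N/m$. Relative entropy with respect to a product measure is superadditive over disjoint sets of indices. With stationarity, this gives
\begin{equation}\label{deficit}
\sum_\Gamma\mathcal D_\Gamma\le\mathcal D_W\le|W|/m
\end{equation}
for every partition into sets $\Gamma$ of an interval $W$ whose length is a power of $2$.

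\smallskip
\emph{The scales.} Fix $\kappa$ with $\alpha-1<\kappa<1/7$. Put
\[
\mu=\lceil m^\kappa\rceil,\qquad u=\lceil2\log_2m\rceil,\qquad w_0=\mu u^3,
\]
and let $A$ be the power of $2$ in $[m^{4/7},2m^{4/7})$. For integers $j\in[m/4,m/2]$ and $w\in[w_0,2w_0)$, define $\ell$, $d$ and $k$ by
\[
\ell=2^j,\qquad d=2^{j+w},\qquad 2^k=Ad.
\]
Call the intervals $(i\ell,(i+1)\ell]$ \emph{blocks}. Let $\nu_n(s)$ be the number of $n'$ in the block of $n$ with $\|y_{n'}-y_n\|\le s$. For $s\le1/\ell$ we have $1\le\nu_n(s)\le2+2K\le m^2$.

We can choose $j$ and $w$ so that
\begin{gather}
e_j-e_{k+1}=O(w_0/m),\label{s1}\\
\omega_{k+1}-\omega_{k-u}=o(\mu),\qquad\omega_{j+1}-\omega_{j-u}=o(\mu),\label{s2}\\
\E\avg_{n\in(0,\ell]}\log\frac{\nu_n(2^u/d)}{\nu_n(2^{-u}/d)}=o(1/\mu).\label{s3}
\end{gather}
Indeed, all four quantities are nonnegative. The first three telescope in $j$, so their averages over $j$ are $O(w_0/m)$, $O(uK/m)$ and $O(uK/m)$. The last one telescopes in $w$, so its average over $w$ is $O(u\log m/w_0)$. By Markov's inequality, some pair $(j,w)$ makes each of them at most five times its average.

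Let $W=(0,2^k]$. Let $\lambda$ be a fixed power of $2$ with $8(M+1)/\lambda\le\min(1,c_0/4)$, and put $2^r=\lambda A$. Label each block of $W$ by an independent uniform word in $\{0,1\}^r$, and let the sets $\Gamma$ be the unions of blocks with the same label. The digits of the labels define $r$ rounds of splitting. Entropies are computed for fixed labels. We estimate in two ways the average $\Sigma$, over the labels and over $\tau\in\G$, of
\[
\frac1{|W|}\sum_\Gamma H(Y_\Gamma^\tau).
\]

\smallskip
\emph{Upper bound.} The set $V$ of Lemma~\ref{osc} is a union of blocks, and $V\cup W$ lies in an interval of length $2^{k+1}$ made of blocks. The sum of the entropies of these blocks exceeds their joint entropy by $2^{k+1}(e_j-e_{k+1})$. This excess bounds $J$ and each $J_i$. So by \eqref{s1} they are all $O(dAw_0/m)=o(d)$. Lemma~\ref{key}, with $\sigma=1/\log m$ and $p=1/m$, gives
\begin{equation}\label{small}
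\Sigma=O\Big(\frac1m+\sqrt{\frac{Aw_0}m}+\frac{\mu\log^2m}{\sqrt A}\Big)=o(1/\mu).
\end{equation}
The last step uses $\kappa<1/7$.

\smallskip
\emph{Lower bound.} Sum Lemma~\ref{walk} over the sets $\Gamma$. By \eqref{deficit} and $\ell\ge2^{m/4}$, its last two terms contribute $o(|W|/\mu)$ in all.

Put $s=(M+1)/d$. For $n\in\Gamma$ let $v_n=\nu_n(s)$, and let $z_n$ be the number of $n'\in\Gamma$ outside the block of $n$ with $\|y_{n'}-y_n\|\le s$. With $Y=Y^\tau_\Gamma$ we have
\[
Y(c_n)\le Y(S(c_{n-1},q_n))\le v_n+z_n\le2(M+1)A+2K\le m^2.
\]
So the term of index $n$ in Lemma~\ref{walk} is at least
\begin{equation}\label{term}
\Big(\frac{c_0}{v_n+z_n}-\log\Big(1+\frac{z_n}{v_n}\Big)\Big)-\log\frac{v_n}{Y(c_n)}.
\end{equation}

For all but a proportion $2^{1-u}+d/N=O(m^{-2})$ of the shifts $\tau$, the cell $c_n$ contains every point within $2^{-u}/d$ of $y_n$. For these shifts $Y(c_n)\ge\nu_n(2^{-u}/d)$. Also $v_n\le\nu_n(2^u/d)\le m^2$. By \eqref{s3}, the mean of the last logarithm in \eqref{term} is at most $o(1/\mu)$.

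By Lemma~\ref{osc}(b) and \eqref{s2}, the $s$-crowded indices of $W$ have expected proportion $O(\mu/A)$. For them the first bracket in \eqref{term} is at least $-2\log m$. So they cost $O(\mu\log m/A)=o(1/\mu)$ on average.

If $n$ is not $s$-crowded, the mean of $z_n$ over the labels is at most
\[
8s|W|2^{-r}=8(M+1)/\lambda\le\min(1,c_0/4).
\]
By Jensen's inequality, the mean of the first bracket in \eqref{term} is then at least
\[
\frac{c_0}{2v_n}-\frac{c_0}{4v_n}=\frac{c_0}{4v_n}.
\]
Finally, apply Lemma~\ref{osc}(b) to each block, with radius $\mu/\ell\ge s$. By \eqref{s2}, the indices with $v_n>8\mu$ have expected proportion $o(1)$. Thus, in expectation, at least half of the indices of $W$ are not $s$-crowded and have $v_n\le8\mu$. Therefore
\[
\Sigma\ge\frac{c_0}{64\mu}-o(1/\mu).
\]
This contradicts \eqref{small} and proves \eqref{rare}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{effective}]
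We may assume that $\alpha\ge1$ is rational. Membership in $\cB_m$ is expressed by a first-order sentence about the real field, so it is decidable uniformly in $m$. By \eqref{rare} the sets $\cB_m$ form a Solovay test. Hence a Martin-L\"of random $Q$ belongs to only finitely many of them.

Choose $m_0$ so that \eqref{rare} holds for $m\ge m_0$ and $\sum_{m\ge m_0}\mathbf 1_{\cB_m}$ has expectation less than $1$. By \eqref{rare}, the conditional expectations of this sum given $q_1,\ldots,q_n$ are uniformly computable. So we can compute $q_1,q_2,\ldots$ in turn, keeping the conditional expectation below $1$. The resulting $Q$ lies in no $\cB_m$ with $m\ge m_0$.
\end{proof}

\section{Perturbed powers}

Each perturbed power carries enough randomness to move its own point anywhere on the grid. This lets us use Lemma~\ref{key} without loss.

\begin{lem}\label{count}
For every $B>0$ there is $c>0$ such that, for large $m$, at most $(e^{-B}N)^N$ sequences in $\G^N$ are $cm^{3/2}$-balanced.
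\end{lem}

\begin{proof}
Suppose that more than $(e^{-B}N)^N$ sequences are $K$-balanced. Choose one uniformly, rotate it at random, and put $\xi_n=y_n$. Rotation does not decrease entropy, so $\log N-B\le e_k\le\log N$ for all $k$. By averaging there is $k\in[m/3,2m/3]$ with
\[
\sum_{i=0}^k2^{-i/2}(e_{k-i}-e_{k-i+1})=O(B/m),\qquad g=\omega_{k+1}-\omega_{k-1}=O(K/m).
\]
Fix a power $\lambda$ of $2$ with $\log\lambda\ge B+1$. Let $\varepsilon>0$ be small, let $A$ be the power of $2$ in $(\varepsilon m/2,\varepsilon m]$, and put $d=2^k/A$ and $2^r=\lambda A$. Apply Lemma~\ref{key} with $u=1$, splitting $W=(0,2^k]$ into consecutive halves. Then
\[
\frac Jd\le A(e_{k-1}+e_k-2e_{k+1})=O(B\varepsilon),\qquad
\frac{J_i}{2^id}=\frac A{2^i}(e_{k-i-1}-e_{k-i})=O(B\varepsilon2^{-i/2}).
\]
Each $\Gamma$ is an interval of length $t=d/\lambda$. Its sequence of cells has entropy at least
\[
t(\log N-B)-t\log(N/d)=t(\log d-B).
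\]
Given its histogram, this sequence has at most $t^t$ values. Hence $H(Y^\tau_\Gamma)\ge t(\log\lambda-B)\ge t$, and the left side in Lemma~\ref{key} is at least $1/\lambda$.

Fix $\sigma$ and $p$ with $\eta(\sigma)+2p\le1/(4\lambda)$. Then fix $\varepsilon$ so small that $J_i\le2^id/4$ and the terms with $J$ and $J_i$ add up to at most $1/(4\lambda)$. The remaining term must be at least $1/(2\lambda)$. So $g\ge c'\sqrt m$ with $c'=c'(B)>0$, and $K$ is at least a positive constant times $m^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take the constant $c$ of Lemma~\ref{count} for $e^B=28b^3$. Let $X_m$ be the set of multiples $x_0\in[0,1)$ of $b^{-3N}/(2N)$ that lie within $2/v^2$ of a reduced fraction with denominator $v\in[N,2N)$.

Fix $x_0\in X_m$ and $n\in(2N,3N]$. As $r_n$ runs through $v$ consecutive integers, at most $7$ of the points $\{a_nx_0\}$ fall in a given arc of length $1/N$. Since $L_n\ge v$, the arc has probability at most $14/N$. Round the $N$ points with $n\in(2N,3N]$ down to $\G$. They are independent. So the probability that they are $cm^{3/2}$-balanced for some $x_0\in X_m$ is at most
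\[
2Nb^{3N}\,(e^{-B}N)^N\,(14/N)^N=2N2^{-N}.
\]
Almost surely this happens for only finitely many $m$. Fix such an outcome.

Suppose that some $x\in[0,1)$ has $nD_n(a,x)\le c'(\log n)^{3/2}$ for all large $n$. Then $x$ is irrational. The denominators of its convergents give infinitely many $m$ for which some $x_0\in X_m$ lies within $b^{-3N}/(2N)$ of $x$. For $n\in(2N,3N]$ the rounded points of $x_0$ are within $2/N$ of those of $x$. By \eqref{move} they are $O(c'm^{3/2}+1)$-balanced. This is a contradiction when $c'$ is a small enough multiple of $c$.
\end{proof}

For Theorem~\ref{upper} we first show that balanced sequences can be produced by a small change of the uniform measure.

\begin{lem}\label{place}
Let $T\le N$. There are a probability measure $P$ on $\G^T$ and a set $\cG\subseteq\G^T$ with $P(\cG)\ge1-2/N$ such that the following holds. Let $\rho_t>0$ be the density of the first $t$ coordinates under $P$ with respect to the uniform measure. Then every sequence in $\cG$ is $17m^{3/2}$-balanced and has $\rho_t\le N^2e^{t/4}$ for all $t\le T$.
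\end{lem}

\begin{proof}
Put $\delta=1/(2\sqrt m)$. Place the points one at a time by descending the tree of dyadic intervals to depth $m$. For a dyadic interval $v$, let $s_v$ be the number of earlier points in its left half minus the number in its right half. At $v$, choose the half that decreases $|s_v|$ with probability $(1+\delta)/2$, and choose evenly if $s_v=0$.

The density $\rho_t$ is a product of $mt$ factors, each of conditional mean at most $1+\delta^2$ under $P$. So $\E_P\rho_t\le e^{t/4}$. By Markov's inequality, the bounds on the densities all hold with probability at least $1-1/N$.

When indexed by the number of visits to $v$, the walks $s_v$ are independent. One step from $s$ to $s'$ satisfies
\[
\E\cosh(\delta s')=\cosh(\delta s)\cosh\delta-\delta\sinh(\delta|s|)\sinh\delta
\le(1-\delta^2/2)\cosh(\delta s)+\delta\sinh\delta .
\]
Hence $\E\cosh(\delta s_v)\le3$, and so $\E e^{\delta|s_v|}\le6$, after any fixed number of visits.

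Fix $t$ and $\gamma\in\G$, and let $v_0\supset\cdots\supset v_{m-1}$ be the dyadic intervals containing $\gamma$. If $v$ has excess $e$ over its share of the points, then its halves have excess $(e\pm s_v)/2$. It follows that $|\Delta_{(0,t]}(\gamma)|\le\sum_i|s_{v_i}|$, the walks being evaluated after $t$ points. The number of visits to $v_i$ is determined by the walks at $v_0,\ldots,v_{i-1}$. So $\E\exp(\delta\sum_i|s_{v_i}|)\le6^m$. A union bound over $t$ and $\gamma$ shows that all these sums are at most $4m/\delta=8m^{3/2}$, except with probability $(24e^{-4})^m\le1/N$. Passing to arbitrary intervals of indices and arbitrary $\gamma$ gives the bound $16m^{3/2}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $N$ run through the numbers $2^{2^i}$ with $i\ge i_0$. Suppose that we have chosen a closed interval $X\subseteq[0,1]$ of length $b^{-\sqrt N}/N$, depending only on the $r_n$ with $n\le\sqrt N$. Condition on these $r_n$. Put $n_0=\sqrt N+40m$ and $T=N-n_0$. Let $z(x)\in\G^T$ consist of the points $\{a_nx\}$, $n_0<n\le N$, rounded down. We claim that with probability $1-O(1/N)$ some $x\in X$ has $z(x)\in\cG$.

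Call a pair $(x,x')\in X^2$ \emph{$t$-separated} if
\[
\|hx+h'x'\|\ge N^7b^{-n_0-t}\qquad\text{for all integer pairs }(h,h')\ne(0,0)\text{ with }|h|,|h'|\le N^5.
\]
A $t$-separated pair is $t'$-separated for all $t'\ge t$. For $h\ne0$ and any $y$, the set of $x\in X$ with $\|hx+y\|<\varepsilon$ has measure at most $6\varepsilon$. So the proportion of pairs that are not $t$-separated is
\[
O(N^{17}b^{-n_0-t}/|X|)=O(N^{-22}b^{-t}).
\]

Let $(x,x')$ be $t$-separated and $n=n_0+t\le N$. Since $L_n\ge b^n/N$, summing a geometric series gives $|\E e^{2\pi ia_n(hx+h'x')}|\le N^{-6}$ for all the pairs $(h,h')$ above. We apply the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}. In dimension two it bounds the discrepancy by a constant times $1/R+\varepsilon\log^2R$, when all nonzero frequencies up to $R$ have Fourier coefficients of modulus at most $\varepsilon$. Here this is $O(N^{-5})$. Hence $(z_t(x),z_t(x'))$ takes each value in $\G^2$ with probability $N^{-2}(1+O(N^{-3}))$. These pairs are independent for different $t$.

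Put $f(x)=\rho_T(z(x))\mathbf 1_\cG(z(x))$, and let $\bar f$ be its mean over $X$. If $(x,x')$ is $1$-separated, then
\[
\E f(x)=(1+O(N^{-2}))P(\cG),\qquad\E f(x)f(x')\le1+O(N^{-2}).
\]
In particular $\E\bar f\ge1-O(1/N)$. For any other pair, let $t$ be the largest index in $[1,T]$ for which it is not $t$-separated. Bound $f$ by $N^2e^{t/4}\rho_T/\rho_t$ at both points. The later coordinates are nearly uniform, so $\E f(x)f(x')=O(N^4e^{t/2})$. As $e^{1/2}<b$, we get
\[
\E\bar f^2\le1+O(N^{-2})+O\Big(\sum_{t\ge1}N^{-18}b^{-t}e^{t/2}\Big)=1+O(N^{-2}).
\]
So $\bar f>0$ with probability at least $(\E\bar f)^2/\E\bar f^2\ge1-O(1/N)$, which proves the claim.

Choose such an $x$, and a closed subinterval of $X$ of length $b^{-N}/N^2$ that contains it. This is the interval for the next stage, in which $N$ is replaced by $N^2$. For every number in it, the points with $n_0<n\le N$ are within $2/N$ of $z(x)$. By \eqref{move}, and allowing for the $40m$ skipped indices, its points with $\sqrt N<n\le N$ are $O(m^{3/2})$-balanced.

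Start from any interval of the right length at stage $i_0$. The probability that every stage succeeds tends to $1$ as $i_0\to\infty$. In that event let $x$ be the common point of the intervals. Since $m$ doubles at each stage, the bounds for the stages up to the index $n$ add up to $O((\log n)^{3/2})$. The finitely many indices before the first stage contribute a constant. Hence $nD_n(a,x)=O((\log n)^{3/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJM} D. Airey, S. Jackson and B. Mance. Descriptive complexity in Cantor series. \emph{J. Symb. Log.} 87 (2022), 1023--1045.

\bibitem{Ba} F. Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134 (1998), 335--361.

\bibitem{BJKM} V. Becher, S. Jackson, D. Kwietniak and W. Mance. The descriptive complexity of the set of Poisson generic numbers. arXiv:2305.10529.

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19 (2009), 373--405.

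\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.

\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

\bibitem{DT} M. Drmota and R. F. Tichy. \emph{Sequences, Discrepancies and Applications}. Lecture Notes in Mathematics 1651, Springer, 1997.

\bibitem{DFGR} R. Dwivedi, O. N. Feldheim, O. Gurel-Gurevich and A. Ramdas. The power of online thinning in reducing discrepancy. \emph{Probab. Theory Related Fields} 174 (2019), 103--131.

\bibitem{HL} R. Hofer and G. Larcher. The exact order of discrepancy for Levin's normal number in base 2. arXiv:2205.01566.

\bibitem{Jo} O. Johnson. A conditional entropy power inequality for dependent variables. arXiv:math/0111021.

\bibitem{Ko} N. M. Korobov. Numbers with bounded quotient and their applications to questions of Diophantine approximation. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 19 (1955), 361--380.

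\bibitem{Lei} Y. Lei. Tusn\'ady's problem and online two-sample thinning. arXiv:2611.08455.

\bibitem{Le} M. B. Levin. On the discrepancy estimate of normal numbers. \emph{Acta Arith.} 88 (1999), 99--111.

\bibitem{MMR} M. Madiman, J. Melbourne and C. Roberto. A quantitative entropy power inequality for dependent random vectors. arXiv:2512.19002.

\bibitem{Ph} W. Philipp. Limit theorems for lacunary series and uniform distribution mod 1. \emph{Acta Arith.} 26 (1975), 241--251.

\bibitem{Sch} W. M. Schmidt. Irregularities of distribution VII. \emph{Acta Arith.} 21 (1972), 45--50.

\bibitem{Ta} M. Talagrand. The small ball problem for the Brownian sheet. \emph{Ann. Probab.} 22 (1994), 1331--1354.

\bibitem{TW} R. Tijdeman and G. Wagner. A sequence has almost nowhere small discrepancy. \emph{Monatsh. Math.} 90 (1980), 315--329.

\bibitem{Wei} Z. Wei. Tight bounds for Tusn\'ady's problem in the plane. arXiv:2610.08130.

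\bibitem{Wen} N. Wengiel. Resolving Tusn\'ady's problem. arXiv:2611.06998.

\end{thebibliography}

\end{document}
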